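\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}{\rangle}
\newcommand{\ii}{\mathrm{i}}
\begin{document}
\title{Nash Equilibria of Quantum Matrix Games with Arbitrary Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all pure Nash equilibria of the zero-sum $N\times M$ quantum game with unitary strategies, for every pure initial state and every payoff matrix outside an explicit set of measure zero. At an equilibrium each player sends the Schmidt vectors to disjoint sets of classical strategies, and the moves solve a linear program. As a consequence, for all but a fraction asymptotic to $2\sqrt{\pi}\,n^{3/2}4^{-n}$ of random $n\times n$ games, an equilibrium exists if and only if the initial state is a product state. For the one-parameter restricted game of Chen, Ma and Long we also give a necessary and sufficient condition for an equilibrium, valid for all payoff matrices.
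\end{abstract}
\maketitle

Entanglement changes the Nash equilibria of a game \cite{ewl,mw}. Chen, Ma and Long \cite{cml} studied zero-sum $N\times M$ games in which each player has a one-parameter family of unitary moves. They found examples with an entangled initial state and no equilibrium, and they attributed this to the restriction on the moves. Equilibria do exist when random or non-unitary moves are allowed \cite{meyer,lee,fu}, but less is known about pure unitary moves. At maximal entanglement, counter-strategies exclude all but trivial equilibria in the protocol of Ref.~\cite{ewl}, for two \cite{bh,lands} and for $N$ strategies \cite{bol}. For partial entanglement a threshold is known in the prisoner's dilemma \cite{du}. Closest to the present work, Ichikawa, Tsutsui and Cheon \cite{itc} wrote the game in Schmidt form and solved the symmetric $2\times2$ games at all degrees of entanglement. We know of no such classification for larger games. Here we give one for generic zero-sum games of every size, and then return to the restricted game.

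We use the rules of Ref.~\cite{cml}, at first with no restriction on the moves: 1) Alice and Bob know a real $N\times M$ matrix $A$, with $N,M\ge2$, and an initial state with Schmidt decomposition
\begin{equation}
|\psi_{in}\ket=\sum_{k=1}^r\sqrt{\lambda_k}\,|e_k\ket|f_k\ket,\qquad \lambda_1\ge\dots\ge\lambda_r>0;
\end{equation}
2) Alice applies $U\in U(N)$ and Bob applies $V\in U(M)$; 3) the state is measured in the basis $|ij\ket$, and Bob pays Alice $A_{ij}$. Her expected payoff is
\begin{equation}
P(U,V)=\sum_{ij}A_{ij}\,|\langle ij|U\otimes V|\psi_{in}\ket|^2 .
\end{equation}
An \emph{equilibrium} is a pair $(U,V)$ with $P(U',V)\le P(U,V)\le P(U,V')$ for all allowed $U',V'$. We reserve the term \emph{saddle point} for a matrix entry that is largest in its column and smallest in its row.

Two small examples show what the general theory has to explain. The first is the $2\times3$ matrix of Ref.~\cite{cml},
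\begin{equation}
A=\left[\begin{array}{rrr}2&3&-2\\-2&4&2\end{array}\right].\label{ex1}
\end{equation}
For any $V$, the mean of $P(I,V)$ and $P(\sigma_x,V)$ is an average of the column means $0,\frac72,0$. So Alice always has a reply with $P\ge0$. On the other hand, Bob can map his Schmidt vectors into the span of $|1\ket$ and $|3\ket$, where the payoff operator is $2\sigma_z\otimes\sigma_z$. Then $P=2\,\mathbf n\cdot\mathrm{diag}(\gamma,-\gamma,1)\,\mathbf m$, where $\gamma=2\sqrt{\lambda_1\lambda_2}$, the unit vector $\mathbf n$ is fixed by $U$, and Bob can choose any unit vector $\mathbf m$. So he always has a reply with $P\le-2\gamma$. No entangled state has an equilibrium, however weak the entanglement.

The second example is the $3\times3$ game
\begin{equation}
A=\left[\begin{array}{rrr}0&3&1\\1&6&0\\-6&-7&-20\end{array}\right],\qquad
|\psi_{in}\ket=\frac{2|11\ket+\sqrt2\,|22\ket+|33\ket}{\sqrt7}.\label{ex2}
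\end{equation}
This matrix has no saddle point, and its classical value is $\frac12$. The payoff $P(U,I)=\sum_{ik}\lambda_kA_{ik}|U_{ik}|^2$ is linear in the doubly stochastic matrix $|U_{ik}|^2$, so its extremes are attained at permutations \cite{birk}. The same holds for $P(I,V)$. For the permutations $123,132,213,231,312,321$ we find
\begin{equation}
7P(U,I)=-8,-14,-10,-9,-18,-11,\qquad 7P(I,V)=-8,-7,-6,6,-1,10 .
\end{equation}
Hence $(I,I)$ is an equilibrium with payoff $-\frac87$, although the state is strongly entangled.

We now turn to the general $N\times M$ game. Put $u_k=U|e_k\ket$ and $v_k=V|f_k\ket$, and define vectors
\begin{equation}
z^{kl}_i=u_k(i)\overline{u_l(i)},\qquad w^{kl}_j=v_k(j)\overline{v_l(j)},\qquad x^k=z^{kk},\qquad y^k=w^{kk}.
\end{equation}
With $X(U)=(x^1,\dots,x^r)$ and $Y(V)=(y^1,\dots,y^r)$, the payoff splits into a classical part and an interference part:
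\begin{equation}
P(U,V)=F(X,Y)+\sum_{k\ne l}\sqrt{\lambda_k\lambda_l}\,(z^{kl})^TAw^{kl},\qquad
F(X,Y)=\sum_k\lambda_k(x^k)^TAy^k.\label{split}
\end{equation}
A similar splitting is used for two qubits in Ref.~\cite{itc}.

By unitarity, $X(U)$ lies in the polytope $\Omega_N$ of $r$-tuples of probability vectors with $\sum_kx^k_i\le1$ for every $i$. An injection $\sigma$ from $\{1,\dots,r\}$ to the rows gives the point of $\Omega_N$ with $x^k_i=\delta_{i,\sigma(k)}$, which we also call $\sigma$. Every point of $\Omega_N$ is a mixture of injections, as one sees by completing it to a doubly stochastic matrix and applying Birkhoff's theorem \cite{birk}. By the minimax theorem \cite{vnm} we may define
\begin{equation}
W=\max_{X\in\Omega_N}\min_{Y\in\Omega_M}F(X,Y)=\min_{Y\in\Omega_M}\max_{X\in\Omega_N}F(X,Y).\label{lp}
\end{equation}
Dualizing the inner problem turns this into a linear program of polynomial size. We call $(X,Y)$ \emph{optimal} if $X$ attains the outer maximum and $Y$ the outer minimum. Let $S_k$ and $T_k$ be the supports of $x^k$ and $y^k$. We call $(X,Y)$ \emph{disjoint} if $S_k\cap S_l=T_k\cap T_l=\emptyset$ for all $k\ne l$.

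\medskip\noindent{\bf Theorem 1.} {\it Let $A$ be arbitrary. When random mixtures of unitary moves are allowed, the game has value $W$. If $(U,V)$ is an equilibrium, then $P(U,V)=W$ and $(X(U),Y(V))$ is optimal. If $(X,Y)$ is optimal and disjoint, then moves with $X(U)=X$ and $Y(V)=Y$ exist, and any such moves form an equilibrium.}

\medskip\noindent{\it Proof.} A move $U_\sigma$ with $u_k=|\sigma(k)\ket$ has $z^{kl}=0$ for $k\neq l$, so $P(U_\sigma,V)=F(\sigma,Y(V))$. By mixing these moves according to an optimal $X$, Alice secures at least $W$. Likewise Bob can hold her to $W$. Thus $W$ is the value, and it is the payoff of any equilibrium $(U,V)$. At an equilibrium $F(\sigma,Y(V))=P(U_\sigma,V)\le W$ for all $\sigma$, so $Y(V)$ is optimal. The same argument applies to $X(U)$.

If $(X,Y)$ is optimal and disjoint, any vectors with $|u_k(i)|^2=x^k_i$ are orthonormal and have $z^{kl}=0$ for $k\ne l$. Hence $P(U,V')=F(X,Y(V'))\ge W$ for all $V'$. Similarly $P(U',V)\le W$ for all $U'$. $\square$\medskip

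For $r=1$ disjointness is automatic, so a product state always has an equilibrium. For a maximally entangled state with $r=N=M$, the uniform $X$ and $Y$ show that $W$ is the mean entry of $A$. This is the analogue of a result of Landsburg for $2\times2$ games \cite{lands}.

Our main result is that generic games have no other equilibria. Let $\mathbf 1$ denote a column of ones. We call $A$ \emph{nondegenerate} if in the bordered matrix
\begin{equation}
\hat A=\left[\begin{array}{cc}A&\mathbf 1\\ \mathbf 1^T&0\end{array}\right]
\end{equation}
every minor of order at least two that uses the last row or the last column is nonzero. Each of these minors is a nonzero polynomial in the entries, so the condition fails only on a closed set of measure zero. It passes to submatrices, and it forces the entries in each row or column to be distinct. The matrices (\ref{ex1}) and (\ref{ex2}) satisfy it.

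We use nondegeneracy in the following form, and in the same form for $A^T$. Suppose a complex vector $w\ne0$ is supported in a set $T$ of columns, and $Aw$ equals a constant $c$ on a set $S$ of rows. Then
\begin{equation}
|S|\le|T|,\qquad\text{and}\qquad |S|<|T|\ \text{ if }\ \textstyle\sum_jw_j=0.\label{count}
\end{equation}
Otherwise $(w,-c)$ would give a null vector of one of the square submatrices of $\hat A$ just described.

Such counting of supports is standard for classical games \cite{ss}, where it shows that a nondegenerate matrix has unique optimal mixed strategies. Indeed, take optimal $x,y$ with maximal supports $S,T$. Then $Ay$ is constant on $S$ and $A^Tx$ is constant on $T$, so $|S|=|T|$. A second optimal $y'$ would give $A(y-y')=0$ on $S$, against (\ref{count}). The same holds for $x$.

\medskip\noindent{\bf Theorem 2.} {\it Let $A$ be nondegenerate and let the initial state be arbitrary. Then $(U,V)$ is an equilibrium if and only if $(X(U),Y(V))$ is optimal and disjoint. In that case:

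(i) the Schmidt coefficients are distinct, $\lambda_1>\dots>\lambda_r$;

(ii) for $k<r$, the vectors $u_k$ and $v_k$ are basis states $|i_k\ket$ and $|j_k\ket$ up to phases;

(iii) $x^r$ and $y^r$ are the classical optimal strategies of the matrix obtained by deleting the rows $i_1,\dots,i_{r-1}$ and the columns $j_1,\dots,j_{r-1}$.}

\medskip\noindent{\it Proof.} By Theorem 1, we need only show that an equilibrium $(U,V)$ gives a disjoint pair with properties (i)--(iii). The counter-strategy argument \cite{bh,bol} uses the large symmetry group of a maximally entangled state. We use the phases of the Schmidt vectors, which are the part of that symmetry shared by all states.

\emph{Step 1: for $k\ne l$, the vector $Aw^{kl}$ is constant on $S_k\cup S_l$.} Let $U_\theta$ be a move with $u_k$ replaced by $e^{\ii\theta_k}u_k$. We have $P(U_\theta,V)\le W$ for all $\theta$, while by (\ref{split}) the average over $\theta$ is $F(X,Y)=W$. So every $U_\theta$ is a best reply to $V$. Therefore $P(e^{\ii tK}U_\theta,V)$ is stationary at $t=0$ for every Hermitian $K$. Writing $D^{kl}=\mathrm{diag}(Aw^{kl})$, this says
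\begin{equation}
\sum_{k,l}\sqrt{\lambda_k\lambda_l}\;e^{\ii(\theta_k-\theta_l)}\,\langle u_l|[D^{kl},K]|u_k\ket=0\qquad\text{for all }\theta.\label{stat}
\end{equation}
Each ordered pair $k\ne l$ gives a different nonconstant Fourier mode, so $\langle u_l|[D^{kl},K]|u_k\ket=0$. By linearity this holds for all complex matrices $K$. Taking $K=|i'\ket\langle i|$ gives
\begin{equation}
\overline{u_l(i')}\,u_k(i)\left[(Aw^{kl})_{i'}-(Aw^{kl})_i\right]=0 .
\end{equation}
Thus $(Aw^{kl})_i=(Aw^{kl})_{i'}$ for all $i\in S_k$ and $i'\in S_l$, as claimed. In the same way $A^Tz^{kl}$ is constant on $T_k\cup T_l$.

\emph{Step 2: the pair is disjoint.} Suppose $T=T_k\cap T_l\ne\emptyset$ for some $k\ne l$, and put $S=S_k\cup S_l$. The vector $w^{kl}$ has support $T$, and its entries sum to $\langle v_l|v_k\ket=0$. Step 1 and (\ref{count}) give $|S|<|T|$.

Take $j,j'\in T$. Move a small weight of $y^k$ from $j$ to $j'$, and the same weight of $y^l$ from $j'$ to $j$. This keeps $Y$ in $\Omega_M$, and so does the opposite change. Since $Y$ minimizes $F(X,\cdot)$, the vector $A^Th$ is constant on $T$, where $h=\lambda_kx^k-\lambda_lx^l$. As $h$ is supported in $S$ and $|S|<|T|$, (\ref{count}) forces $h=0$.

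Hence $S_k=S_l=S$, and $z^{kl}$ is a nonzero vector with support $S$ and zero sum. Step 1 and (\ref{count}) now give $|T_k\cup T_l|<|S|$, which contradicts $|S|<|T|$. So the $T_k$ are disjoint, and by symmetry so are the $S_k$.

\emph{Step 3: the coefficients are distinct.} If $\lambda_k=\lambda_l$ with $k\neq l$, then $(e_k\pm e_l)/\sqrt2$ and $(f_k\pm f_l)/\sqrt2$ give another Schmidt decomposition, to which Step 2 also applies. But the two vectors $u_k\pm u_l$ have the same support. This proves (i).

\emph{Step 4: at most one support has more than one point.} The change
\begin{equation}
x^k\longrightarrow(1-\epsilon)x^k+\epsilon\,|i\ket\label{move}
\end{equation}
stays in $\Omega_N$ when $i\in S_k$, by disjointness. So $Ay^k$ is constant on $S_k$. Likewise $A^Tx^k$ is constant on $T_k$, and (\ref{count}) gives $|S_k|=|T_k|$. Call $k$ \emph{sharp} if $S_k=\{i_k\}$ and $T_k=\{j_k\}$, and \emph{spread} otherwise.

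Let $A^{(k)}$ be $A$ with the rows $i_l$ and columns $j_l$ of all sharp $l\ne k$ deleted. On a surviving row $i$, the vectors other than $x^k$ have total weight less than one, so (\ref{move}) is allowed for small $\epsilon>0$. Hence $(Ay^k)_i\le(x^k)^TAy^k$. With the same argument for Bob, we obtain
\begin{equation}
(x^k,y^k)\ \text{ is the classical optimal pair of }A^{(k)}.\label{sub}
\end{equation}
All spread indices have the same matrix $A^{(k)}$, whose optimal pair is unique. So at most one index is spread.

\emph{Step 5: a spread index comes last.} Put $B_{kl}=(x^k)^TAy^l$. Alice may exchange $x^k$ with $x^l$, and Bob may exchange $y^k$ with $y^l$, so
\begin{equation}
\lambda_kB_{lk}+\lambda_lB_{kl}\le\lambda_kB_{kk}+\lambda_lB_{ll}\le\lambda_kB_{kl}+\lambda_lB_{lk}.\label{swap}
\end{equation}
Comparing the outer terms and using (i), we get
\begin{equation}
B_{kl}\ge B_{lk}\qquad\text{for }k<l.\label{order}
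\end{equation}
Let $k$ be sharp and $l$ spread. By (\ref{sub}), $(i_k,j_k)$ is a saddle point of $A^{(k)}$. Since the entries in a row or column are distinct, $B_{lk}<B_{kk}<B_{kl}$. Then (\ref{order}) gives $k<l$. This proves (ii), and (iii) is (\ref{sub}) for $k=r$. $\square$\medskip

\noindent{\bf Corollary.} {\it Fix a nondegenerate $A$ and a rank $r$. The spectra $\lambda$ that admit an equilibrium form a finite union of convex sets defined by linear inequalities. For $\lambda$ outside finitely many hyperplanes, existence is decided by taking any solution of the linear program (\ref{lp}) and checking whether it is disjoint.}

\medskip\noindent{\it Proof.} Conditions (ii) and (iii) leave finitely many candidates $(X,Y)$, which do not depend on $\lambda$. A candidate is optimal exactly when $F(\sigma,Y)\le F(X,Y)\le F(X,\tau)$ for all injections $\sigma,\tau$. These inequalities are linear in $\lambda$.

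For the second claim, consider the linear forms $F(\sigma,Y)-F(\sigma',Y)$ and $F(X,\tau)-F(X,\tau')$ in $\lambda$, for all candidates and injections. Exclude the zeros of those forms that do not vanish identically. It suffices to show that an optimal candidate $(X,Y)$ is then the only optimal pair. Some best reply $\sigma$ to $Y$ has $\sigma(k)=i_k$ for $k<r$. Any other best reply $\sigma'$ ties with it identically in $\lambda$, so $A_{\sigma'(k)j_k}=A_{i_kj_k}$ and $\sigma'(k)=i_k$ for $k<r$. Every optimal $X'$ is a mixture of best replies, and so agrees with $X$ for $k<r$. Its last vector must secure the value of the matrix in (iii), so it equals $x^r$. The same holds for $Y$. $\square$\medskip

We can now say how often entanglement is compatible with an equilibrium. Let $\mathcal E$ be the set of matrices that have an equilibrium for \emph{at least one} entangled initial state. For $A\notin\mathcal E$, an equilibrium exists if and only if the initial state is a product state.

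\medskip\noindent{\bf Theorem 3.} {\it (a) A nondegenerate $A$ has an equilibrium for some state of Schmidt rank two if and only if it has a saddle point.

(b) For all $N,M\ge2$, the complement of $\mathcal E$ contains a nonempty open set.

(c) If the entries of an $n\times n$ matrix $A$ are independent with a common density, then as $n\to\infty$}
\begin{equation}
\Pr(A\in\mathcal E)=\frac{(n!)^2}{(2n-1)!}+O(n^7\,64^{-n})\sim2\sqrt\pi\,n^{3/2}\,4^{-n}.\label{prob}
\end{equation}

\noindent{\it Proof.} (a) Suppose $A$ has a saddle point. Place $(x^1,y^1)$ on it and choose $(x^2,y^2)$ as in (iii). An injection that keeps the first index on the saddle point gains nothing for its player. One that moves the first index loses at least $\lambda_1d$ and gains at most $\lambda_2(\max A_{ij}-\min A_{ij})$, where $d>0$ is the least difference between two entries in a row or column. For small $\lambda_2$ this disjoint pair is therefore optimal.

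Conversely, take an equilibrium with $r\ge2$, and let $1,\dots,s$ be its sharp indices, so that $s\ge r-1\ge1$. We show that $A$ has a saddle point whenever $s\le2$. For $s=1$ this is (\ref{sub}). For $s=2$, consider the $2\times2$ block $B_{kl}=A_{i_kj_l}$. If it had no saddle point, both diagonal entries would be larger than both off-diagonal entries, or both would be smaller. Either case contradicts (\ref{swap}). So the block has a saddle point $B_{kl}$. By (\ref{sub}), $B_{kl}\ge B_{ll}\ge A_{ij_l}$ for rows $i$ outside the block, and $B_{kl}\le B_{kk}\le A_{i_kj}$ for columns $j$ outside it. Hence $B_{kl}$ is a saddle point of $A$.

(b) Exchanging the players if necessary, assume $N\le M$. Let $A^0_{ij}=\delta_{ij}-1/N$ for $j\le N$, and $A^0_{ij}=0$ for $j>N$. It suffices to show that no nondegenerate matrix near $A^0$ lies in $\mathcal E$. Otherwise take a sequence of them tending to $A^0$, each with an equilibrium. Along a subsequence, $r\ge2$ and the supports are fixed, and $\lambda,X,Y$ converge. The limit pair is optimal for $A^0$ with the limit weights, and $\lambda_1\ge1/r$.

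The rows and columns of $A^0$ sum to zero, so the uniform points of $\Omega_N$ and $\Omega_M$ show that $W=0$. The numbers $F(X,\tau)$ are thus nonnegative and have mean zero over the injections $\tau$. So they all vanish. If $r<M$, varying $\tau(1)$ alone shows that row $i_1$ of $A^0$ is constant, which is false. If $r=M$, then $N=M$ and all indices are sharp. Comparing $(\tau(1),\tau(2))=(i_1,i_2)$ with $(i_2,i_1)$ gives $\lambda_1+\lambda_2=0$, which is also false.

(c) The matrix is almost surely nondegenerate. A given entry is larger than $m$ given entries and smaller than $m$ further ones with probability $g_m=(m!)^2/(2m+1)!\le4^{-m}$. A saddle point is almost surely unique if it exists, so it exists with probability $G=n^2g_{n-1}=(n!)^2/(2n-1)!$. This is Goldman's formula \cite{gold}. By (a), $\Pr(A\in\mathcal E)\ge G$.

If $A\in\mathcal E$ has no saddle point, the proof of (a) shows that its equilibrium has $s\ge3$ sharp indices. There are at most $n^{2s}$ choices of their rows and columns. By (\ref{sub}), each $A_{i_kj_k}$ is larger than the $n-s$ entries of its column outside the $s\times s$ block, and smaller than the $n-s$ entries of its row outside the block. By (\ref{order}), $A_{i_kj_l}\ge A_{i_lj_k}$ for $k<l$. These conditions involve disjoint sets of entries and are independent. Therefore
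\begin{equation}
0\le\Pr(A\in\mathcal E)-G\le\sum_{s=3}^n n^{2s}\,2^{-s(s-1)/2}\,4^{-s(n-s)}.
\end{equation}
The logarithm of the summand is convex in $s$, so the largest term is at $s=3$ or $s=n$. These terms are $2^{15}n^664^{-n}$ and $n^{2n}2^{-n(n-1)/2}$. Equation (\ref{prob}) follows, with Stirling's formula for the last step. $\square$\medskip

Part (a) explains the first example. It also shows that existence need not be governed by a threshold of entanglement. The matrix in (\ref{ex2}) has an equilibrium for product states and for no state of rank two, however close to a product. Yet it has one again for a strongly entangled state of rank three.

Nondegeneracy cannot simply be dropped. Take the $5\times5$ matrix $A_{ij}=\cos[2\pi(i-j)/5]$ and any state of rank two. Let $u_1(j)=v_1(j)=1/\sqrt5$ and $u_2(j)=v_2(j)=e^{4\pi\ii j/5}/\sqrt5$. The symmetric matrix $A$ annihilates all the $z^{kl}$ and $w^{kl}$, so either move alone forces $P=0$. This is an equilibrium with overlapping supports, in a game without a saddle point.

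We now restrict the moves. Ref.~\cite{cml} takes real initial states, and it mentions real rotations as a possible strategy set without analyzing them. For real states, Theorems 1--3 also hold with moves in $O(N)$ and $O(M)$. They hold for $SO(N)$ and $SO(M)$ as well, since changing the sign of a row of a move does not affect $P$.

Only Step 1 needs a new argument, in which signs $\varepsilon_k$ replace the phases. Averaging shows as before that every choice of signs is a best reply. Put $D=D^{kl}=D^{lk}$ and $Q=u_ku_l^T+u_lu_k^T$. The coefficient of $\varepsilon_k\varepsilon_l$ in the payoff must vanish, so $u_l^TDu_k=0$. Its coefficient in the stationarity condition gives $\mathrm{Tr}(K[Q,D])=0$ for all real antisymmetric $K$, so $[Q,D]=0$. The vectors $u_k\pm u_l$ belong to the simple eigenvalues $\pm1$ of $Q$, and are therefore eigenvectors of $D$. Their eigenvalues agree because $u_l^TDu_k=0$. Hence the diagonal of $D$ is constant on $S_k\cup S_l$, as required.

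Finally we solve the one-parameter game of Ref.~\cite{cml}. Let $\Pi=\mathbf 1\mathbf 1^T/N$. Alice's moves are
\begin{equation}
U(p)=\sqrt p\,I-\sqrt{1-p}\;e^{\ii\theta}\,\frac{N\Pi-I}{\sqrt{N-1}},\qquad
\theta=\arccos\left(\frac{N-2}{2}\sqrt{\frac{1-p}{(N-1)p}}\right),\label{restr}
\end{equation}
with $\theta=\pi/2$ for $N=2$. The angle is real for $(1-2/N)^2\le p\le1$. Bob has the same family in dimension $M$. The eigenvalues of $U(p)$ on the range and the kernel of $\Pi$ are
\[
\mu_0=\sqrt p-\sqrt{(1-p)(N-1)}\,e^{\ii\theta},\qquad \mu_1=\sqrt p+\sqrt{(1-p)/(N-1)}\,e^{\ii\theta}.
\]
They have modulus one, with $\mathrm{Im}(\mu_0\overline{\mu_1})\le0$ and $|\mu_0-\mu_1|^2=N^2(1-p)/(N-1)$. So, up to a phase, $U(p)=I+(e^{-\ii\alpha}-1)\Pi$, where $\alpha$ runs over $[0,\pi]$. Let $\beta$ be the corresponding angle for Bob. The payoffs at $\alpha,\beta\in\{0,\pi\}$ form a $2\times2$ matrix, which we call the \emph{corner matrix}.

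\medskip\noindent{\bf Theorem 4.} {\it Let $A$ be arbitrary. Let the initial amplitudes $\Psi_{ij}$ be real, with row means $R_i$, column means $C_j$ and overall mean $c$, and put
\begin{equation}
\kappa=2\sum_{ij}A_{ij}\,(R_iC_j-c\,\Psi_{ij}).
\end{equation}
The restricted game (\ref{restr}) has an equilibrium if and only if $\kappa=0$ or the corner matrix has a saddle point.}

\medskip\noindent{\it Proof.} Write $\Psi_{ij}=c+a_i+b_j+d_{ij}$, with $a_i=R_i-c$ and $b_j=C_j-c$. The output amplitudes are $ce^{-\ii(\alpha+\beta)}+a_ie^{-\ii\beta}+b_je^{-\ii\alpha}+d_{ij}$. Since $a_ib_j-cd_{ij}=R_iC_j-c\Psi_{ij}$, squaring their moduli gives
\begin{equation}
P=g(\xi,\eta)+\kappa\sqrt{(1-\xi^2)(1-\eta^2)},\qquad \xi=\cos\alpha,\quad\eta=\cos\beta,
\end{equation}
where $g$ is affine in each variable. Thus $g$ is the classical mixed-strategy payoff of the corner matrix. If $\kappa=0$, the minimax theorem gives an equilibrium. A saddle point of the corner matrix is also an equilibrium, because the square root vanishes as long as one player stays at an endpoint.

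Conversely, let $(\xi,\eta)$ be an equilibrium with $\kappa\ne0$. Exchanging the players if necessary, assume $\kappa>0$. If $|\xi|<1$, then $P$ is strictly concave in $\eta$, so Bob's minimum has $|\eta|=1$. In all cases one player is at an endpoint, and $P=g(\xi,\eta)$. Deviations to the endpoints give $g(\pm1,\eta)\le g(\xi,\eta)\le g(\xi,\pm1)$. So the corner matrix has a classical equilibrium in which one player does not mix. A $2\times2$ matrix without a saddle point has only a completely mixed equilibrium, so the corner matrix has a saddle point. $\square$\medskip

Every real product state has $\kappa=0$, which proves in all dimensions the existence observed in Ref.~\cite{cml}. The $3\times3$ matrix of that paper has trace $6$ and entry sum $12$. With the state $(|11\ket+|22\ket+|33\ket)/\sqrt3$, the amplitudes above give $P=\frac{14}{9}+\frac49\cos(\alpha+\beta)$. (The expression printed there differs: it gives $\frac13$ instead of $2$ at the identity moves.) Here $\kappa=-\frac49$, and the corner matrix has diagonal entries $2$ and off-diagonal entries $\frac{10}{9}$. So there is no equilibrium, as was inferred there from a plot.

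In summary, we have determined all pure equilibria of nondegenerate zero-sum quantum matrix games, in every dimension and for every pure initial state. They contain no interference between Schmidt components, and their payoff is the value of the linear program (\ref{lp}). The loss of equilibrium found in Ref.~\cite{cml} needs neither restricted moves nor strong entanglement. With all unitary moves allowed, every entangled state causes it, except in an exponentially small fraction of large square games. For degenerate matrices with unrestricted moves we have the value and a sufficient condition for an equilibrium, but no classification. Non-zero-sum games and mixed initial states are not treated here.

\end{document}
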